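\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}

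\title{Broué's conjecture on $p$-permutation equivalences for finite groups with sporadic components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Let $B$ be a $p$-block with abelian defect group of a finite group $G$. Suppose that $L\unlhd G$ is a central product of covers of sporadic simple groups and that $G/L$ is $p$-solvable. We prove that $B$ is $p$-permutation equivalent to its Brauer correspondent. This strengthens the isotypies found by [Rouquier, 1994] and [Sambale, 2015] for almost quasisimple $G$. More generally, we reduce this form of Broué's conjecture, for arbitrary blocks, to a condition on quasisimple groups, and we verify the condition for all sporadic groups and all primes.
\end{abstract}

\section{Introduction}
Let $B$ be a $p$-block of a finite group $G$ with abelian defect group $D$. In Rickard's form, Broué's conjecture predicts a splendid Rickard equivalence between $B$ and its Brauer correspondent in $\N_G(D)$ (see \cite{Broue,Rickard}). The Euler characteristic of such an equivalence is a \emph{$p$-permutation equivalence}, and this in turn yields an isotypy \cite{BP}. There are isotypic blocks which are not $p$-permutation equivalent \cite{McHugh}.

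Splendid equivalences are known for some blocks of sporadic groups (see for instance \cite{Holloway,KoshKun,KMN}). The best result covering all of these groups is on the level of characters. Rouquier~\cite{Ro94} found isotypies for the principal blocks, and Sambale~\cite{Sambale} for all blocks with abelian defect groups of the sporadic groups, their covers and their automorphism groups. We obtain a stronger equivalence for a larger class of groups.

\begin{Theorem}\label{main}
Let $B$ be a $p$-block of a finite group $G$ with abelian defect group $D$. Suppose that $L\unlhd G$ is a central product of quasisimple groups with sporadic central quotients, and that $G/L$ is $p$-solvable. Then $B$ is $p$-permutation equivalent, and in particular isotypic, to its Brauer correspondent in $\N_G(D)$.
\end{Theorem}

Sambale's theorem is the isotypy statement in the case where $L$ is quasisimple and $\C_G(L)=\Z(L)$. In Step~5 below we define \emph{good} blocks of quasisimple groups by an equivariant version of the conjecture.

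\begin{Theorem}\label{reduction}\hfill
\begin{enumerate}[(i)]
\item Every block with abelian defect group of a sporadic simple group or one of its covers is good.
\item Let $G$ be a finite group. Suppose that the blocks with abelian defect groups of a quasisimple group $S$ are good whenever $S/\Z(S)$ is involved in $G$ and has order divisible by $p$. Then every block of $G$ with abelian defect group is $p$-permutation equivalent to its Brauer correspondent.
\end{enumerate}
\end{Theorem}

The main tool for (i) applies to all finite groups.

\begin{Theorem}\label{two}
A block with defect group $Z_p\times Z_p$ which is isotypic to its Brauer correspondent is $p$-permutation equivalent to it.
\end{Theorem}

Reductions for principal blocks are due to Fong--Harris~\cite{FH} and Marcus~\cite{Marcus}, and $p$-solvable groups were treated by Harris--Linckelmann~\cite{HL}. We use Marcus's diagonal subgroups and his wreath product construction (see also \cite{MM}). The gluing in Step~3 is a virtual form of the methods of Puig--Usami~\cite{PU} and Rouquier~\cite{Ro01}. A related criterion for isotypies in defect $2$ is \cite[Proposition~2]{AS}.

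We work over a sufficiently large $p$-modular system $(K,\cO,F)$ with $F$ algebraically closed, and we identify blocks with their idempotents. The inertial quotient of $B$ is $I(B)$, and $Z_n$ is a cyclic group of order $n$. Let $\ZZ\Irr^0(B)\subseteq\ZZ\Irr(B)$ consist of the generalized characters which vanish on the $p$-regular elements. Let $T(G)$ be the split Grothendieck group of $p$-permutation modules, over $\cO$ or equivalently over $F$. An element of $T(G)$ is \emph{projective} if its constituents are. Such elements correspond bijectively to the generalized characters which vanish on the $p$-singular elements. We put $\Delta Q:=\{(x,x):x\in Q\}$. Isotypies with a Brauer correspondent are taken along the identity of $D$. The following results are quoted.

\begin{enumerate}[(A)]
\item A $p$-permutation equivalence between two blocks induces an isotypy, and also a Morita equivalence between their Brauer correspondents which is itself a $p$-permutation equivalence \cite[Theorems~1.3 and 1.6]{BP}. Hence $B$ is $p$-permutation equivalent to its Brauer correspondent as soon as it is so to \emph{some} block with normal defect group. An equivalence between sums of blocks is a sum of equivalences between blocks \cite[Section~10]{BP}.
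\item Let $S\unlhd G$ be quasisimple with $S/\Z(S)$ sporadic and $G/\Z(S)\le\Aut(S)$. Then every block of $G$ with abelian defect group is isotypic to its Brauer correspondent \cite{Ro94,Sambale}.
\item If moreover $p\nmid\lvert\Z(S)\rvert$, then a non-cyclic abelian defect group of a block of $S$ has order $p^2$, with the following exceptions: order $8$ in $J_1$ and $Co_3$, and order $81$ for the principal block of $O'N$ (see \cite{Atlas,Noeske} and \cite[Section~2.1]{Sambale}).
\item If $B$ covers a $G$-stable nilpotent block of $N\unlhd G$, then $B$ is Morita equivalent, via a bimodule with endopermutation source, to a block of a group $G_0$. Here $G_0/N_0\cong G/N$ for a normal subgroup $N_0\le\mathrm{O}_p(G_0)\Z(G_0)$ \cite{KP}.
\item The source of a Morita equivalence as in (D) is fusion-stable. If it has a fusion-stable endosplit $p$-permutation resolution, then the blocks are splendidly Rickard equivalent (see \cite[Section~9.11]{Linck} and \cite[Section~8]{DH}).
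\end{enumerate}

The resolution in (E) exists if $D$ is abelian. Indeed, by Dade~\cite{Dade} the source is the cap of a product $\bigotimes_{Q<D}\Omega_{D/Q}^{n_Q}(F)$, and by stability $n_Q$ can be chosen constant on the $I(B)$-orbits. The corresponding tensor product of the complexes $F[D/Q]\to F$ and their duals is a stable resolution, and one of its summands resolves the cap (see \cite[Section~7]{Rickard}). So for abelian $D$ the blocks in (D) are $p$-permutation equivalent.

\section{The general method}
We construct a virtual bimodule by correcting the induction bimodule at one $p$-subgroup after another. The last correction is a problem about characters, which can be solved with the help of an isotypy. All constructions are equivariant, so that they can be applied to the components of a group.

\subsection{Step 1: Define equivariant equivalences}
Let $N\unlhd G$ and $H\le G$ with $G=NH$, and put $M:=N\cap H$. Let $b$ be a $G$-stable block of $N$ and $c$ an $H$-stable block of $M$. Set
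\[\Delta:=\{(g,h)\in G\times H:gN=hN\}.\]
An $\cO\Delta$-module is an $(\cO N,\cO M)$-bimodule with a compatible action of $H$ in which $M$ acts by conjugation. We consider only $p$-permutation modules which belong to $b$ on the left and to $c$ on the right, and which are projective on either side. Duals and tensor products inherit the action. We call $\gamma\in T(\Delta)$ a \emph{$G$-equivalence} if the differences
\begin{equation}\label{diff}
\gamma\gamma^*-[\cO Nb],\qquad\gamma^*\gamma-[\cO Mc]
\end{equation}
vanish as virtual modules for the analogues of $\Delta$ in $G\times G$ and $H\times H$. For $G=N$ this is the definition of a $p$-permutation equivalence. Induction from $\Delta$ to $G\times H$ respects products and duals (see \cite{Marcus}). Thus a $G$-equivalence induces a $p$-permutation equivalence between $\cO Gb$ and $\cO Hc$.

Let $Z\unlhd G$ be a $p$-subgroup of $\Z(N)\cap M$. We call $\gamma$ \emph{stable modulo $Z$} if $\Delta Z$ acts trivially on its constituents and the differences \eqref{diff} are projective over the quotients by $\Delta Z$. We say that $\gamma$ can be \emph{completed} if it becomes a $G$-equivalence after adding a projective element of $T(\Delta/\Delta Z)$. Taking $Z$-coinvariants, $\gamma\mapsto\overline\gamma$, respects products and duals and is bijective on these projective elements. Hence $\gamma$ can be completed if $\overline\gamma$ can, and we may usually assume $Z=1$. In this case we just say \emph{stable}.

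Let $\Phi:\ZZ\Irr(c)\to\ZZ\Irr(b)$ and $\widetilde\Phi:\ZZ\Irr(\cO Hc)\to\ZZ\Irr(\cO Gb)$ be the maps given by $\gamma$ and $\Ind_\Delta^{G\times H}\gamma$. If $\gamma$ is stable, both restrict to bijective isometries on $\ZZ\Irr^0$, whose inverses are given by the adjoint maps. We call $\Phi$ \emph{extendible} if it agrees on $\ZZ\Irr^0(c)$ with a bijective isometry $\ZZ\Irr(c)\to\ZZ\Irr(b)$, and likewise for $\widetilde\Phi$.

\begin{Lemma}\label{complete}
A stable element $\gamma$ can be completed in each of the following cases.
\begin{enumerate}[(i)]
\item There are characters $\mu^\pm$ of $\Delta$ such that $\mu^+-\mu^-$ agrees with the character of $\gamma$ on the $p$-singular elements, and $\mu^++\mu^-$ restricts to $\sum_\theta\chi_\theta\times\overline\theta$ on $N\times M$ for a bijection $\Irr(c)\to\Irr(b)$, $\theta\mapsto\chi_\theta$.
\item $|G:N|\le2$, $b$ and $c$ have positive defect, and $\Phi$ and $\widetilde\Phi$ are extendible.
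\end{enumerate}
\end{Lemma}
\begin{proof}
(i) After adding a projective element, $\gamma$ has character $\mu^+-\mu^-$. The differences \eqref{diff} are still projective. Let $W^\pm$ afford $\mu^\pm$. Then $W:=W^+\oplus W^-$ induces a Morita equivalence over $K$, the natural isomorphism $KNb\cong W\otimes_MW^*$ is equivariant, and $W^+\otimes_M(W^-)^*=0$. The same holds on the other side. So the differences have character $0$ and vanish.

(ii) The \emph{row} of $\chi\in\pm\Irr(b)$ is the linear form $(\chi,\Phi(\cdot))$ on $\ZZ\Irr^0(c)$, and the row of $\theta\in\pm\Irr(c)$ is $(\theta,\cdot)$. Rows for $G$ and $H$ are defined in the same way by $\widetilde\Phi$. No row is $0$, as the defect is positive. Extendibility means that each row occurs equally often on both sides.

Assume $|G:N|=2$ and choose $g\in H\setminus M$. Let $s(r)$ and $t(r)$ be the numbers of $g$-stable and non-stable signed characters with row $r$. On either side, the number of signed irreducible characters of the larger group whose restriction has row $r$ is
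\[2s(r)+\frac12\sum_{r'+{}^gr'=r}t(r').\]
This number and $s(r)+t(r)$ are the same for $b$ and $c$. Let $\epsilon(r)$ be the difference between the two values of $s(r)$. Since $\epsilon(r)=0$ unless ${}^gr=r$, we obtain $4\epsilon(r)=\epsilon(r/2)$. As $\epsilon$ has finite support and $\epsilon(0)=0$, it follows that $\epsilon=0$.

The non-stable signed characters form free $\{\pm1\}\times G/N$-sets with equally many elements over each row. So there is an equivariant, row-preserving bijection between them. The row of $\Ind\chi$ is determined by that of $\chi$. Consequently each row also occurs equally often among the extensions of the stable characters. These form free sets under $\{\pm1\}\times\Irr(G/N)$, and we choose again an equivariant, row-preserving bijection. Let $\mu$ be the sum, over the matched orbits, of the signed characters $\Ind_{N\times M}^\Delta(\chi\times\overline\theta)$ in the non-stable case and $(\widetilde\chi\times\overline{\widetilde\theta})|_\Delta$ in the stable case. For $G=N$ we simply take $\mu=\sum\chi\times\overline\theta$.

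The isometries given by $\mu$ agree with $\Phi$ and $\widetilde\Phi$ on $\ZZ\Irr^0$, and so do the adjoints. Hence the difference between $\mu$ and the character of $\gamma$ vanishes on the $p$-singular elements of $N\times M$, and its induction vanishes on those of $G\times H$. On $\Delta\setminus(N\times M)$ induction merely doubles the values. Thus (i) applies.
\end{proof}

\subsection{Step 2: Treat cyclic defect groups}
In Steps~2 to 4 we assume that $p\nmid|G:N|$ and that $b$ has an abelian defect group $D$.

\begin{Lemma}\label{cyclic}
Let $D/Z\ne1$ be cyclic, and of order $2$ if $p=2$. Let $R/Z\le D/Z$ have order $p$, let $H=\N_G(R)$, and let $c$ be the Brauer correspondent of $b$. Then $[b\cO Nc]$ is stable modulo $Z$ and can be completed.
\end{Lemma}
\begin{proof}
Stability follows from the Green correspondence, since $D\cap{}^gD=Z$ for $g\in N\setminus M$. So assume $Z=1$. Up to projective summands, $b\cO Nc$ is a $\Delta$-module $X$ which is indecomposable over $N\times M$. If $|D|=2$, then $X$ sends the simple module to the simple module and induces a Morita equivalence.

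Let $p>2$, and let $P\to X$ be a projective cover over $\Delta$. It is also a projective cover over $N\times M$. There $P$ is a sum of pairwise non-isomorphic indecomposable modules, indexed by the edges of the Brauer tree of $b$. Rouquier~\cite{Ro95} shows that $P'\to X$ is a Rickard complex, where $P'$ collects the edges whose distance from the exceptional vertex has the appropriate parity. If there is no exceptional vertex, any vertex may take its place.

In the latter case the two classes of the bipartition of the tree are distinguished by $\chi(1)_{p'}\bmod p$. So $G$ cannot reverse an edge, and therefore it fixes a vertex. In both cases we may take $P'$ to be a $\Delta$-summand of $P$. For the resulting complex $Y$, the natural map $\cO Nb\to Y\otimes_MY^*$ is equivariant. Its cone is contractible over $N\times N$, and hence equivariantly contractible, because $p\nmid|G:N|$. The same holds for $c$. So $[X]-[P']$ is a $G$-equivalence.
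\end{proof}

\subsection{Step 3: Glue local equivalences}
Let $H=\N_G(D)$, and let $c$ be the Brauer correspondent of $b$. Fix a maximal Brauer pair $(D,e)$. For $Q\le D$ let $(Q,b_Q)$ and $(Q,c_Q)$ be its subpairs for $b$ and $c$. Since $D$ is abelian, $\N_N(D,e)$ controls fusion in both blocks. The \emph{local datum} at $Q$ consists of $\C_N(Q)\unlhd\N_G(Q,b_Q)$ and the blocks $b_Q$, $c_Q$. It satisfies our assumptions again, and its diagonal group $\Delta_Q$ is the stabilizer of $(\Delta Q,b_Q\otimes c_Q^*)$ in $\Delta$. Using the Brauer construction, put
\[\gamma_Q:=b_Q\,\gamma(\Delta Q)\,c_Q\in T(\Delta_Q).\]
Let $X$ be the unique indecomposable summand of $b\cO Nc$ with vertex $\Delta D$. Then $X_D=\cO\C_N(D)e$. We call $\gamma$ \emph{normalized} if $\gamma-[X]$ is a combination of indecomposable modules $Y$ which have a vertex $\Delta Q$ with $Q<D$ and $Y_Q\ne0$.

The Brauer pairs of all these modules are conjugate into $(\Delta D,e\otimes e^*)$ by \cite[Section~5]{BP}. Equivalently, over $N\times M$ they are summands of sums of modules $\cO Ni\otimes_{\cO Q}j\cO M$, where $i$ and $j$ are source idempotents belonging to $e$. It follows that $\gamma_Q$ and $\overline\gamma$ are normalized as well. By control of fusion, the formula for the Brauer construction of a tensor product \cite[Section~7]{BP} has only one term:
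\[(\gamma\gamma^*)_Q=\gamma_Q\gamma_Q^*,\qquad(\gamma^*\gamma)_Q=\gamma_Q^*\gamma_Q.\]
These identities come from natural isomorphisms, so they hold equivariantly. Brauer constructions detect the elements of $T$. Therefore a normalized $\gamma$ on which $\Delta Z$ acts trivially is stable modulo $Z$ if and only if $\gamma_Q$ is an equivalence of the local datum for all $Q>Z$.

\begin{Lemma}\label{glue}
Suppose that, for every $Q$ with $Z\le Q<D$ and $|D:Q|>p$, every normalized element of the local datum at $Q$ which is stable modulo $Q$ can be completed. Then there is a normalized $G$-equivalence on which $\Delta Z$ acts trivially.
\end{Lemma}
\begin{proof}
Start with $\gamma=[X]$, so that $\gamma_D$ is an equivalence. Run through the $\N_G(D,e)$-classes of subgroups $Z\le Q<D$ by decreasing order. When $Q$ is reached, $\gamma_Q$ is stable modulo $Q$. It can be completed by hypothesis, or by Lemma~\ref{cyclic} if $|D:Q|=p$. By Broué's parametrization of $p$-permutation modules, the correction has the form $\pi_Q$, where $\pi\in T(\Delta)$ is a combination of modules $Y$ with vertex $\Delta Q$ and $Y_Q\neq0$. Replace $\gamma$ by $\gamma+\pi$. This changes $\gamma_{Q'}$ only if $Q'$ is conjugate into $Q$. In the end, $\gamma=\gamma_Z$ is a $G$-equivalence.
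\end{proof}

Let $\gamma$ be normalized and stable, and let $d^u$ be the generalized decomposition map at $(u,b_u)$ or $(u,c_u)$. The character formula for $p$-permutation modules gives, as in \cite[Section~15]{BP},
\begin{equation}\label{sections}
d^u\circ\Phi=\Phi_u\circ d^u\qquad(1\ne u\in D).
\end{equation}
Here $\Phi_u:\ZZ\IBr(c_u)\to\ZZ\IBr(b_u)$ is the bijective isometry induced by $\gamma_{\langle u\rangle}$. An isotypy satisfies a relation of the same form.

\subsection{Step 4: Compare with a given isotypy in defect 2}
The maps $\Phi_u$ need not be those of a given isotypy. The next lemma removes the discrepancy.

\begin{Lemma}\label{symmetry}
Let $p>2$, and let $c$ be a block with normal defect group $D\cong Z_p\times Z_p$. Let $\Psi$ be an endomorphism of $\ZZ\Irr(c)$ such that $d^u\Psi=\tau_ud^u$ for $1\ne u\in D$, where $\tau_u$ is an isometry of $\ZZ\IBr(c_u)$ depending only on $\langle u\rangle$. Then some signed permutation $J$ of $\Irr(c)$ satisfies $d^uJ=\tau_ud^u$ for all $1\ne u\in D$.
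\end{Lemma}
\begin{proof}
Put $E:=I(c)\le\GL(2,p)$. By the structure of the source algebra \cite[Theorem~6.14.1]{Linck}, we may assume that $c$ is the block of $D\rtimes\widehat E$ over a faithful character $\zeta$ of the kernel of a central $p'$-extension $\widehat E\to E$. For $U\le E$ let $\Irr_\zeta(U)$ be the set of irreducible characters of its preimage $\widehat U$ which lie over $\zeta$.

Let $Q=\langle u\rangle$. The group $C:=\C_E(Q)$ is cyclic of order $n\mid p-1$, and $\IBr(c_u)=\Irr_\zeta(C)=\{\psi_1,\ldots,\psi_n\}$. The Cartan matrix of $c_u$ is $p(\frac{p-1}{n}+\delta_{ij})$. Put $\rho:=\sum\psi_i$. By \cite[Lemma~6]{AS}, $\tau_u=\epsilon_u\pi_u$, where $\epsilon_u=\pm1$ and $\pi_u$ permutes the $\psi_i$. If $n=p-1$, then $\pi_u$ is allowed to permute the $\psi_i$ together with $\psi_\infty:=-\rho$. In all cases $\pi_u$ preserves degrees modulo $p$. For $\chi\in\Irr(c)$ we get, modulo the maximal ideal of $\cO$,
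\[(\Psi\chi)(1)\equiv(\Psi\chi)(u)\equiv\epsilon_u\chi(u)\equiv\epsilon_u\chi(1)\not\equiv0.\]
So $\epsilon_u$ is constant, say $1$. The $\pi_u$ are compatible with conjugation by $E$. It therefore suffices to realize $\pi:=\pi_u$ on the orbit of $Q$ and the identity on all other orbits, where $C\ne1$.

The group $\N_E(Q)$ is diagonal with respect to $D=Q\times[D,C]$. It acts on $\Irr_\zeta(C)$ by translations, that is, by multiplication with the elements of a subgroup $\Theta\le\Irr(C)$. Note that $\pi$ commutes with $\Theta$. The characters of $c$ are the $\theta\in\Irr_\zeta(E)$, for which $d^u\theta=\theta|_C$, and the induced characters $\chi_{\lambda,\psi}$ with $1\ne\lambda\in\Irr(D)$ and $\psi\in\Irr_\zeta(E_\lambda)$. If $E_\lambda$ is not conjugate to $C$, then $d^u\chi_{\lambda,\psi}$ is a multiple of $\rho$. If $E_\lambda=C$, then
\begin{equation}\label{induced}
d^u\chi_{\lambda,\psi}=a\rho+\sum_{g\in\N_E(Q)/C}{}^g\lambda(u)\,{}^g\psi
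\end{equation}
with $a$ independent of $\psi$.

\emph{Case 1: $\pi$ permutes $\psi_1,\ldots,\psi_n$.}
Let $J$ send $\chi_{\lambda,\psi}$ to $\chi_{\lambda,\pi\psi}$ if $E_\lambda=C$, and let it fix the other induced characters. Let $C=C_1,C_2,\ldots$ represent the classes of non-trivial pointwise stabilizers of lines. We must show that the multiset of tuples $(\theta|_{C_1},\theta|_{C_2},\ldots)$, $\theta\in\Irr_\zeta(E)$, is invariant under applying $\pi$ to the first entry.

The product of linear forms defining the lines conjugate to $Q$ is a semi-invariant of $E$. It yields a linear character which is faithful on $C_1$ and trivial on the other $C_j$. So the multiset is invariant under translations in each entry separately. Hence we may disregard all $\theta$ for which the set of translates of $\theta|_C$ is $\pi$-stable. This happens if $\theta|_C$ is a combination of $\rho$ and one $\Theta$-orbit sum, and so for all $\theta$ if $n\le2|\Theta|$ or if $E$ is abelian. Now let $n>2|\Theta|$, and let $E$ be non-abelian.

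Suppose that $E$ has an abelian subgroup $A$ of index $2$. As $n\ge3$, we have $A=\N_E(Q)\ge C\times{}^gC$ for $g\in E\setminus A$, and the other $C_j$ are generated by involutions outside $A$. The remaining $\theta$ are induced from $\mu\in\Irr_\zeta(A)$ such that $\mu|_C$ and ${}^g\mu|_C$ involve different $\Theta$-orbits. They all have the same degree and vanish outside $\widehat A$. Every pair of distinct orbits occurs equally often, because $\Irr(A)$ acts on $\Irr_\zeta(A)$ and restricts onto $\Irr(C\times{}^gC)$. This proves the invariance.

Otherwise $\overline E:=E/\Z(E)$ is $A_4$, $S_4$ or $A_5$. Then $n\in\{3,4,5\}$ and $\Theta=1$. The action of $E$ on $\Irr_\zeta(\Z(E))$ factors through an abelian quotient of $\overline E$ and is trivial on $C$. If it is trivial, then each $\theta$ is, up to a scalar function, an irreducible character of the binary polyhedral group $2.\overline E$. By the character tables of these groups, $\theta|_C$ has the form $x\rho+y\psi_i$ with $y\in\{0,\pm1\}$, except in the following cases:
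\begin{itemize}
\item $n\in\{4,5\}$, $\theta(1)=2$ and $\theta|_C=\psi_i+\psi_j$ with $i\ne j$;
\item $n=5$, $\theta(1)=3$ and $\theta|_C=\rho-\psi_i-\psi_j$ with $i\ne j$.
\end{itemize}
In these cases the other $C_k$ have order $2$ or $3$, and $\theta|_{C_k}$ is determined by $\theta(1)$ up to translation. So it suffices to see that all pairs $\{i,j\}$ occur equally often. For $n=5$, the two characters of $2.A_5$ of the given degree yield the two translation classes of pairs. For $n=4$, the two faithful characters of degree $2$ of $2.S_4$ yield the class of size $4$, and the non-faithful one yields the class of size $2$. Exactly half of $\Irr_\zeta(\Z(E))$ belongs to each type, since the natural character of $E$ is of faithful type. The claim follows.

If the action on $\Irr_\zeta(\Z(E))$ is non-trivial, then $\overline E=S_4$, $n=3$, and $\theta$ is induced from the preimage of $A_4$. Thus $\theta|_C=(x\rho+y\psi_i)+(x\rho+y\psi_j)$. For $n=3$ this is again a combination of $\rho$ and a single $\psi_k$.

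\emph{Case 2: $n=p-1$ and $\pi$ moves $\psi_\infty$.}
Then $\Theta=1$, since otherwise $\psi_\infty$ is the only fixed point of $\Theta$. The possibilities for $E$ are $C\times C'$ with $C'=\C_E([D,C])$, the monomial group $C\wr Z_2$, the group $SD_{16}$ for $p=3$, and the primitive group of order $96$ for $p=5$. We may assume $\widehat E=E$. In the first two cases this is because $\Theta=1$ and the cohomology of $C\wr Z_2$ in degree $2$ is detected on the base group. In the last two cases the Schur multiplier is trivial.

The group $[D,C]\rtimes C$ has signed irreducible characters $\xi_1,\ldots,\xi_n,\xi_\infty$ which restrict to $\psi_1,\ldots,\psi_n,\psi_\infty$ on $C$ and take the value $1$ on the elements of order $p$. In the first case it is a direct factor, and we let $J$ permute the $\xi_i$ by $\pi$. In the second case the signed characters are $\Ind(\xi_i\times\xi_j)$ for $i\ne j$, and the extensions $\xi_i^\pm$ of $\xi_i\times\xi_i$ with values $\pm\xi_i(xy)$ outside the base group. Their images under $d^u$ are $\psi_i+\psi_j$ and $\psi_i$. Their values on the other non-trivial $p$-section do not depend on the indices. So again $J$ permutes the indices by $\pi$.

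In the last two cases $E$ is transitive on $D\setminus\{1\}$, and \eqref{induced} gives $d^u\chi_{\lambda,\psi}=-\psi$. For $p=3$, the elements $d^u\chi$ are, up to sign, $\psi_1,\psi_2,\psi_\infty$, each three times. For $p=5$, they are, up to sign, the five elements $\psi_1,\ldots,\psi_4,\psi_\infty$, each twice, and the ten sums of two of them, each once. Both multisets are invariant under $\pi$.
\end{proof}

\begin{Proposition}\label{defect2}
Let $p>2$, $D\cong Z_p\times Z_p$ and $|G:N|\le2$. Suppose that $b$ and the blocks of $G$ covering $b$ are isotypic to their Brauer correspondents. Then every normalized stable element $\gamma$ can be completed.
\end{Proposition}
\begin{proof}
Let $I:\ZZ\Irr(c)\to\ZZ\Irr(b)$ be an isotypy. By \eqref{sections}, Lemma~\ref{symmetry} applies to $\Psi=I^{-1}\Phi$. Let $\psi\in\ZZ\Irr^0(c)$. Then $IJ\psi$ and $\Phi\psi$ agree on the $p$-singular elements and have the same norm. Since $\Phi\psi$ vanishes on the $p$-regular elements, they are equal. Hence $\Phi$ is extendible.

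By Mackey's formula, the Brauer construction of $\Ind\gamma$ at $\Delta Q$ is induced from $\gamma(\Delta Q)$. For $Q\ne1$ it therefore gives an equivalence between the blocks of $\C_G(Q)$ covering $b_Q$ and the blocks of $\C_H(Q)$ covering $c_Q$. This equivalence matches Brauer correspondents, as one sees by taking the Brauer construction at $\Delta D$ and using $\gamma_D=[\cO\C_N(D)e]$. So $\widetilde\Phi$ satisfies \eqref{sections} for each block of $G$ covering $b$ and its Brauer correspondent. The first paragraph, applied to these blocks, shows that $\widetilde\Phi$ is extendible. Now use Lemma~\ref{complete}(ii).
\end{proof}

\subsection{Step 5: Remove good components}
Let $b$ be a block of a quasisimple group $S$ with maximal Brauer pair $(D,e)$, where $D$ is abelian. A group $A$ with $\Inn(S)\le A\le\Aut(S)_b$ is \emph{admissible} if the stabilizer of $(D,e)$ in $A$ induces a $p'$-group on $D$. We call $b$ \emph{good} if for every admissible $A$ there are
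\begin{itemize}
\item a finite group $G\unrhd S$ inducing $A$ on $S$, and a subgroup $H\ge\C_G(S)$ with $G=SH$;
\item an $H$-stable block $c$ of $M=S\cap H$, and a $p$-subgroup $R\le M$, normal in $H$, such that the blocks of $\C_M(R)$ covered by $c$ are nilpotent;
\item a $G$-equivalence between $b$ and $c$ on whose constituents $\Delta\C_G(S)$ acts trivially.
\end{itemize}
A nilpotent block is good: take $G=H=S\rtimes A$, $R=1$ and $\gamma=[\cO Sb]$.

\begin{Proposition}\label{remove}
Let $B$ be a block of $G$ with abelian defect group. Let $L\unlhd G$ be a central product of quasisimple groups $S_1,\ldots,S_n$, and suppose that the blocks of the $S_i$ covered by $B$ are good. Then $B$ is $p$-permutation equivalent to a block of a group $G_0$ which has a $p$-solvable normal subgroup $L_0$ such that $G_0/L_0$ embeds into $G/L$.
\end{Proposition}
\begin{proof}
By the Fong--Reynolds theorem we may assume that $B$ covers a $G$-stable block $b$ of $L$. Let $b_i$ be the block of $S_i$ covered by $b$. Choose a maximal $b$-Brauer pair $(P,e)$ which is the product of maximal $b_i$-pairs $(P_i,e_i)$. Put $U:=\N_G(P,e)$. Then $G=LU$ and $W:=L\C_U(P)\unlhd G$. Applying Fong--Reynolds again, we may assume that $B$ covers a $G$-stable block $w$ of $W$.

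By the Harris--Knörr and Fong--Reynolds correspondences, $\Br_P(B)e$ is a block of $U$ with abelian defect group. It covers the $U$-stable block $\Br_P(w)e$ of $U\cap W$, and it is the only block doing so, because $\C_U(P)\le U\cap W$. Its defect groups therefore cover the Sylow $p$-subgroups of $U/(U\cap W)$. They also centralize $P$, so $p\nmid|U:U\cap W|$. Since $U\cap W=\N_L(P,e)\C_U(P)$, we conclude that $U/\C_U(P)$ is a $p'$-group.

This has two consequences. First, the group $A_i$ induced on $S_i$ by $\N_G(S_i)$ is admissible. Indeed, an element stabilizing $(P_i,e_i)$ can be moved into $U$ by multiplying it with an element of the other factors. Second, $G$ acts as a $p'$-group on the set of those $S_i$ for which $b_i$ is not nilpotent. For these $i$ we have $P_i\nleq\Z(S_i)$, so $\C_U(P)$ normalizes $S_i$.

Consider one orbit $S_1,\ldots,S_m$, on which $G$ induces the permutation group $\Pi$. Take data $M_1,c_1,R_1,\gamma_1$ for $A_1$ as in the definition, using the trivial data if $b_1$ is nilpotent. Let $\Lambda\le A_1$ be induced by the subgroup called $H$ there. By the third condition, $\gamma_1$ is a virtual $(\cO S_1,\cO M_1)$-bimodule with an action of $\Lambda$. Identify the $S_i$ with $S_1$ by elements of $G$. This transports the data and gives a homomorphism $G\to A_1\wr\Pi$.

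Write $\gamma_1=[X^+]-[X^-]$, and regard $X:=X^+\oplus X^-$ as graded by parity. Let $\Lambda\wr\Pi$ act on $X^{\otimes m}$ with the Koszul sign rule. We claim that the even part minus the odd part is an equivariant equivalence for $S_1^m$. This is clear for the trivial data, so let $\Pi$ be a $p'$-group. Then $X^{\otimes m}$ is a $p$-permutation module. By Krull--Schmidt,
\[X\otimes_{M_1}X^*\cong\cO S_1b_1\oplus Y\oplus Y[1]\]
for some $Y$. Make $Y\oplus Y[1]$ into a contractible complex. The $m$-th tensor power is then the direct sum of $(\cO S_1b_1)^{\otimes m}$ and a complex which is contractible over the base group. As $\Pi$ is a $p'$-group, this complex is equivariantly contractible and has class $0$. The same argument applies to $X^*\otimes_{S_1}X$, and the claim follows.

Let $H\le G$ consist of the elements which map into $\Lambda\wr\Pi$ for every orbit. Then $G=LH$ and $M:=L\cap H=M_1\cdots M_n$. Form the tensor product of the above equivalences over all orbits. The kernel of $S_1\times\cdots\times S_n\to L$ is central and acts in the same way on both sides. Taking coinvariants under it, we obtain a $G$-equivalence between $b$ and the block $c=c_1\cdots c_n$ of $M$. By induction to $G\times H$ and (A), $B$ is $p$-permutation equivalent to a block $B'$ of $H$ covering $c$.

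The block $B'$ covers a nilpotent block of $M_0:=\prod\C_{M_i}(R_i)\unlhd H$. Let $H_0$ be its stabilizer in $H$. The group $(H_0\cap M)/M_0$ has order prime to $p$, since the $c_i$ have abelian defect groups. Apply Fong--Reynolds, and then (D) and (E) to $M_0\unlhd H_0$. This gives $G_0$, and we take for $L_0$ the preimage of $(H_0\cap M)/M_0$.
\end{proof}

\section{Proof of Theorems \ref{main}, \ref{reduction} and \ref{two}}
We begin with Theorem~\ref{reduction}(i). Let $S$ be quasisimple with sporadic central quotient. Let $b$ be a non-nilpotent block of $S$ with abelian defect group $D$, and let $A$ be admissible. The outer automorphism group has order at most $2$, and $\Aut(S)$ splits over $\Inn(S)$ \cite{Atlas}. So $A$ is induced by $G=S$ or by $G=S\rtimes Z_2$, with $\C_G(S)=\Z(S)$.

Put $Z:=\mathrm{O}_p(\Z(S))$. In all cases below, the $p'$-part of $\Z(S)$ acts by the same character in $b$ and in $c$. For the third condition of goodness we thus only need $\Delta Z$ to act trivially. The possibilities for $D/Z$ are given by (C).

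\subsection{The case $p>2$}
Suppose that $D/Z$ is cyclic, and let $R/Z$ be its subgroup of order $p$. The inertial quotient acts faithfully on $R$, so the relevant blocks of $\C_S(R)$ are nilpotent. Hence Lemma~\ref{cyclic} provides the required data.

Suppose that $D/Z\cong Z_p\times Z_p$. By (B), Proposition~\ref{defect2} applies to $S/Z\unlhd G/Z$. So Lemma~\ref{glue} gives a $G$-equivalence with $H=\N_G(D)$, and we take $R=D$.

The only other case is the principal $3$-block of $O'N$. Here $Z=1$, because the Sylow $3$-subgroups of $3.O'N$ are non-abelian. This block is treated in Section~\ref{ON}.

\subsection{The case $p=2$}
\begin{Lemma}\label{even}
Let $b$ be a $2$-block of any finite group $G$ with abelian defect group $D$. Suppose that $D/Z$ is elementary abelian of order $4$ or $8$ for a $2$-subgroup $Z\le\Z(G)$. Then there is a normalized $p$-permutation equivalence between $b$ and its Brauer correspondent on which $\Delta Z$ acts trivially.
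\end{Lemma}
\begin{proof}
We use Lemma~\ref{glue} with $N=G$. If $|D:Q|>2$, then $|Q:Z|\le2$ and $\N_G(Q,b_Q)=\C_G(Q)$. By Lemma~\ref{complete}(ii), it suffices to show that $\Phi$ is extendible for every stable element when $D$ itself is elementary abelian of order $k\in\{4,8\}$. This is essentially the argument of \cite[Theorem~5.1]{KKL}.

By Brauer's results and \cite{KKL}, both blocks have $k$ irreducible characters. Each of them occurs in an element of $\ZZ\Irr^0$, and no non-zero multiple of one lies in $\ZZ\Irr^0$. Let $E:=I(b)$. Its Schur multiplier is trivial, so $\ZZ\Irr^0(c)$ can be computed in $D\rtimes E$.
\begin{itemize}
\item If $E=1$, it is the root lattice $A_{k-1}$. This lattice has only the standard embedding into $\ZZ^k$ which uses all coordinates.
\item If $|E|=k-1$, it is spanned by one vector of norm $k$. All coordinates of the image must be $\pm1$.
\item If $k=8$ and $|E|=3$, it is spanned by four orthogonal vectors of norm $2$, and a vector of norm $4$ having product $\pm1$ with each of them. The images of the first four have disjoint supports, and the image of the last meets each support once.
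\item If $|E|=21$, it is spanned by three vectors of norm $4$ with pairwise products $2$. Their images use eight coordinates only if two coordinates are common to all three and the others are distinct.
\end{itemize}
In each case the embedding is unique up to a signed permutation.
\end{proof}

We return to the sporadic group $S$. Since $b$ is not nilpotent, $D/Z$ is elementary abelian of order $4$ or $8$. If $G=S$, then Lemma~\ref{even} gives the required data with $R=D$.

Let $G>S$. Then $|D:Z|=4$, as $J_1$ and $Co_3$ have no outer automorphisms. The idempotent $b$ is also a non-nilpotent block of $G$, with a defect group $\widehat D$ such that $\widehat D\cap S=D$ and $G=S\widehat D$. The group $\widehat D$ fixes a maximal Brauer pair of $b$ in $S$, so it is abelian by admissibility. Thus $Z\le\Z(G)$, and $\widehat D/Z$ is elementary abelian of order $8$.

Lemma~\ref{even} gives an equivalence $\widehat\gamma$ with the Brauer correspondent $c$ in $H:=\N_G(\widehat D)$. Since $H=M\widehat D$ for $M:=S\cap H$, the idempotent $c$ is also a block of $M$, with normal defect group $R:=D$. The vertices in $\widehat\gamma$ lie in $\Delta$, which has index $2$ in $G\times H$. By Green's indecomposability theorem, $\widehat\gamma=\Ind\gamma$ for some $\gamma\in T(\Delta)$. The differences \eqref{diff} for $\gamma$ induce to $0$, and it remains to show that induction is injective here.

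We use the idea of Koshitani--Külshammer~\cite{KK}. Let $(\widehat D,\widehat e)$ be a maximal Brauer pair in $G$. By coprime action, some $x\in\widehat D\setminus S$ is fixed by the inertial quotient. The sum of the distinct $H$-conjugates of $x\widehat e$ is a central unit of $\cO Hc$ supported outside $M$. The Brauer homomorphism $\Z(FGb)\to(F\C_G(\widehat D)c)^H$ is surjective and respects the grading by $G/S$. So $\cO Gb$ also has a central unit supported outside $S$.

Let $Y$ be a module in the relevant block of the diagonal subgroup of $G\times G$ or $H\times H$. Left multiplication by the respective unit identifies the two summands of $\Res\Ind Y$. Hence $\Res\Ind Y\cong Y\oplus Y$, and induction is injective. So $\gamma$ is a $G$-equivalence.

\subsection{The principal $3$-block of $O'N$}\label{ON}
It suffices to treat $G=O'N.2$, with $N=S$, $H=\N_G(D)$ and $R=D$. We take the following facts from the ATLAS~\cite{Atlas}.
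\begin{itemize}
\item $\C_G(D)=D$, $\N_S(D)=D\rtimes E$ and $H=D\rtimes\widetilde E$, where $E=2^{1+4}_-.D_{10}$ and $\widetilde E=2^{1+4}_-.(5{:}4)$.
\item $E$ is transitive on $D\setminus\{1\}$. For $1\ne u\in D$ we have $\C_S(u)=V\times A_6$ with $|V|=9$.
\item The involutions in $G\setminus S$ have centralizer $Z_2\times J_1$.
\end{itemize}
Thus $C:=\C_E(u)=\langle t\rangle$ has order $4$ and meets $2^{1+4}_-$ in $\langle t^2\rangle$. It follows that $\C_{\widetilde E}(u)=\langle s\rangle$ with $s^2=t$. The element $s$ has order $8$ on $V':=D\cap A_6$, so $\C_G(u)$ induces $\PGL(2,9)$ on $A_6$. It acts on $V$ as a reflection, since $9\nmid|J_1|$. The planes $V$ and $V'$ are conjugate and have the same stabilizer in $\widetilde E$, of order $64$. This stabilizer induces $SD_{16}$ on each plane, and its intersection with $E$ induces $Q_8$.

\emph{The local equivalence.}
We follow the proof of Lemma~\ref{glue}. If $Q$ lies in no conjugate of $V$, then $\C_S(Q)=D$ and no correction is needed. At $V$ we have to complete the induction bimodule between the principal blocks of $A_6$ and $V'\rtimes C$, equivariantly under $\Aut(A_6)$. It is stable, since $V'$ is a TI subgroup.

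Let $\psi_j\in\Irr(C)$ be given by $\psi_j(t)=i^j$. Denote the characters of $A_6$ by their degrees, and consider the signed bijection
\[\psi_0\mapsto1,\quad\psi_2\mapsto10,\quad\psi_1\mapsto-8a,\quad\psi_3\mapsto-8b,\quad4a\mapsto-5a,\quad4b\mapsto-5b.\]
It is equivariant and preserves the values on the elements of order $3$. For each matched pair, $\chi\times\overline\theta$ extends to its stabilizer in the diagonal group. This is clear except for $\psi_2$ and $10$. Both of these are invariant and non-extendible, so both have the non-trivial class in $\mathrm{H}^2(Z_2^2,K^\times)$ as obstruction.

The only outer coset with $3$-singular elements is that of $S_6$. On its two classes of elements of order $6$, the extensions of $1,10,5a,5b$ take the values $\pm(1,1)$, $\pm(1,-1)$, $\pm(0,1)$, $\pm(1,0)$. The same values occur for their partners in $V'\rtimes D_8$. After twisting our extensions by linear characters so that the signs agree, Lemma~\ref{complete}(i) applies.

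This completes $\gamma_V$. If $1\ne Q<V$, then every conjugate of $\Delta D$ or $\Delta V$ containing $\Delta Q$ contains $\Delta V$. So $\gamma_Q$ is the restriction of $\gamma_V$, and $\gamma$ is now stable.

\emph{Extendibility of $\Phi$.}
There is only one non-trivial $3$-section. So we may take as rows the coefficient vectors $r=(r_0,\ldots,r_3)$ of $d^u\theta$ and $\Phi_u^{-1}d^u\chi$ with respect to $\psi_0,\ldots,\psi_3$. The rows of $D\rtimes E$ are as follows.
\begin{center}
\begin{tabular}{|c|l|}
\hline
degree&rows\\\hline
$1$&$(1,0,0,0)$, $(0,0,1,0)$\\
$2$&$(1,0,1,0)$ twice\\
$5$&$(1,2,0,2)$, $(0,2,1,2)$, $(2,1,1,1)$ twice, $(1,1,2,1)$ twice\\
$4$&$(2,1,0,1)$, $(0,1,2,1)$\\
$8$&$(2,2,2,2)$ twice\\
$80$&$(-1,0,0,0)$, $(0,0,-1,0)$, $(0,1,0,-2)$, $(0,-2,0,1)$\\\hline
\end{tabular}
\end{center}
The degrees $1$ and $2$ come from $D_{10}$. The characters of degree $5$ lie over the three orbits of non-trivial linear characters of $2^{1+4}_-$. They take the values $\pm1$ at $t$, and $-3$, $1$, $1$ at $t^2$ according to the orbit. The degrees $4$ and $8$ are the products of the Brauer character of $D$ with the characters of $D_{10}$. For degree $80$, the induction formula gives $\psi-2\overline\psi$, as $\psi$ runs through $\Irr(C)$.

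The Cartan matrix of $c_u$ is $9(2+\delta_{ij})$. By (B) and \cite[Lemma~6]{AS}, the rows of $b$ arise from the table, up to signs, by one permutation of the four coordinates. By \eqref{sections} for $\gamma^*$, they are also integral combinations of the rows of the table. Hence they satisfy $r_1\equiv r_3\pmod3$. So the permutation preserves $\{0,2\}$ and $\{1,3\}$. The table is invariant under such permutations, and $\Phi$ is extendible.

\emph{Extendibility of $\widetilde\Phi$.}
Choose an extension $\widetilde\psi_j\in\Irr(\langle s\rangle)$ of each $\psi_j$, with $\widetilde\psi_3=\widetilde\psi_1^3$. Let $\sigma$ be the character of order $2$. The row of an extension of a stable character is determined by $r$ and by the vector $y$, where $y_j$ is the coefficient of $\widetilde\psi_j$ minus that of $\sigma\widetilde\psi_j$. The other extension gives $-y$. The coefficients are integers, since the central involution of $\widetilde E$ inverts $u$. Also $y\equiv r\pmod2$. As $\lvert\C_D(s^j)\rvert=3$ for odd $j$, the orthogonality relations give on both sides
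\begin{equation}\label{twisted}
\sum_{\text{stable characters}}y_iy_j=3\delta_{ij}.
\end{equation}
The outer automorphism fixes every row $r$. So a row which occurs only once up to sign belongs to a stable character. These six rows exhaust \eqref{twisted} for the coordinates $1$ and $3$. The trivial character is stable, and hence so are both characters with row $\pm(1,0,0,0)$. This exhausts coordinate $0$. Then coordinate $2$ forces both characters with row $\pm(0,0,1,0)$ to be stable. For these ten characters, $y_j=\pm1$ if $r_j$ is odd and $y_j=0$ otherwise.

All other characters are non-stable, except possibly the pair with row $(2,2,2,2)$, for which $y=0$. This pair behaves in the same way on both sides, because the principal blocks of $G$ and $H$ have equally many characters by (B).

It remains to compare the signs $y_1y_3$ for the rows $(2,1,0,1)$ and $(0,1,2,1)$. By \eqref{twisted}, these two signs are opposite. On the local side, the Brauer character of $D$ has row $(2,1,0,1)$. Here $y_1y_3=1$, since the eigenvalues of $s$ on $V'$ are $\omega$ and $\omega^3$ for a primitive $8$-th root of unity $\omega$.

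On the global side, let $\chi\in\Irr(S)$ be the unique character of degree $143374=2\cdot7^3\cdot11\cdot19$. It is stable and lies in $b$, and $\chi(u)\equiv\chi(1)\equiv4\pmod{81}$. A row $r$ gives the value $r_0+10r_2-8(r_1+r_3)$ at $u$. Among the rows of stable characters, only $(0,1,2,1)$ fits.

Let $\widetilde\chi$ extend $\chi$, and let $z\in\C_G(u)\setminus S$ be an involution. The character $\widetilde\chi$ has defect $0$ for the primes $7$, $11$ and $19$, which all divide $\lvert\C_G(z)\rvert$. So $1463$ divides $\widetilde\chi(z)$. Since $\lvert\C_G(z)\rvert<1463^2$, we get $\widetilde\chi(z)=0$.

The characters $\widetilde\psi_1$ and $\widetilde\psi_3$ are conjugate under $SD_{16}$. They therefore correspond to extensions of $-8a$ and $-8b$ to $\PGL(2,9)$ which are conjugate under $\Aut(A_6)$. These extensions take the same value $\pm2$ at $z$. Thus
\[\pm2(y_1+y_3)=\widetilde\chi(uz)\equiv\widetilde\chi(z)=0\pmod3,\]
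and $y_1y_3=-1$ for the row $(0,1,2,1)$, as on the local side. So $\widetilde\Phi$ is extendible, and $\gamma$ can be completed by Lemma~\ref{complete}(ii). This proves Theorem~\ref{reduction}(i).

\subsection{Arbitrary finite groups}
Theorem~\ref{two} follows from Lemma~\ref{glue} and Proposition~\ref{defect2} with $N=G$ if $p>2$, and from Lemma~\ref{even} if $p=2$.

\begin{proof}[Proof of Theorem~\ref{reduction}(ii)]
Let $B$ be a block of $G$ with abelian defect group $D$. By (A), it suffices to find a $p$-permutation equivalent block with normal defect group. Let $\mathrm{R}(G)$ be the largest $p$-solvable normal subgroup. We argue by induction, first on $|G:\mathrm{R}(G)|$ and then on $|G:\mathrm{O}_p(G)\Z(G)|$. All groups which occur inherit the hypothesis.

By Fong--Reynolds we may assume that $B$ covers a $G$-stable block of $\mathrm{O}_{p'}(G)$. By (D) and (E), applied to $\mathrm{O}_{p'}(G)\times\mathrm{O}_p(G)$, we may assume that $\mathrm{O}_{p'}(G)\le\Z(G)$. If $G$ has components, then none of them is $p$-solvable. Applying Proposition~\ref{remove} to their product lowers $|G:\mathrm{R}(G)|$. Otherwise $\mathrm{F}^*(G)=\mathrm{O}_p(G)\Z(G)$. This group is centralized by $D$, so $D=\mathrm{O}_p(G)$.
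\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{reduction}(i) and Proposition~\ref{remove}, $B$ is $p$-permutation equivalent to a block of a $p$-solvable group. For such a group the hypothesis of Theorem~\ref{reduction}(ii) is empty. The claim now follows from (A).
\end{proof}

\section{Concluding remarks}
We have not constructed derived equivalences, and we have not proved the $p$-permutation form of Broué's conjecture for all finite groups. By Theorem~\ref{reduction}, the latter would follow from the goodness of the blocks of the alternating groups, the groups of Lie type and their covers. By Proposition~\ref{remove}, a counterexample with $|G:\mathrm{R}(G)|$ minimal has no sporadic component.

In Theorem~\ref{reduction}(ii) one has to consider all simple groups involved in $G$, and not only the composition factors. Indeed, for odd $p$, every block of every subgroup of $S$ is Morita equivalent to a block of the regular wreath product $Z_2\wr S$.

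Let $B$ be a block of any finite group with defect group $Z_3\times Z_3$. By \cite[Section~3.1]{Sambale}, $B$ is isotypic to its Brauer correspondent if it satisfies Alperin's Weight Conjecture. A proof of that conjecture has been announced in the preprint \cite{OpenAI}. Granting it, Theorem~\ref{two} gives a $p$-permutation equivalence for all these blocks. None of our theorems depends on \cite{OpenAI}.

\end{document}
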